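\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\jx}{\langle \xi \rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Decay Laws for Partially Dissipative Systems]
{Exact Decay Laws for Partially Dissipative Hyperbolic Systems
without the Shizuta--Kawashima Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}

\noindent
{\footnotesize The decay of energy is determined for all
dissipative symmetric hyperbolic systems with constant
coefficients, in any dimension and with no assumption on the set
of undamped frequencies. This answers a question left open by
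Beauchard and Zuazua. For smooth localized data, and after removal
of a conservative part, the energy either decays faster than every
power, or is generically asymptotic to a positive multiple of
$t^{-\gamma}(\log t)^k$. Here $\gamma>0$ is rational, $k\ge0$ is
an integer, and both are determined by an explicit rational
function of the frequency. Every such pair occurs. The smallest
exponent for systems of $N$ equations is found up to a factor of
two and is of order $N^{-2}$. The rescaled energy density
converges to a self-similar limit. For even $p$, the time averaged
decay in $L^p$, including the effect of dispersion, follows a law
of the same form.}

\section{Introduction}

Consider sound waves in the plane that are subject to friction,
\[
q_t+\nabla\cdot V=0,\qquad V_t+\nabla q+V=0 .
\]
For large $t$ the pressure $q$ behaves like a solution of the heat
equation. If the data are smooth and localized and $\int q\ne0$,
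the energy is asymptotic to a multiple of $t^{-1}$. Now let
friction act on the first velocity component only,
\begin{equation}\label{acoustic}
q_t+\nabla\cdot V=0,\qquad V_t+\nabla q+(V_1,0)=0 .
\end{equation}
Then there are undamped plane waves for all wave vectors on the
two coordinate axes. Every solution of finite energy still tends
to zero, but the typical rate drops to $t^{-1/2}$.

\medskip
This paper asks which decay laws are possible for a general system
\begin{equation}\label{sys}
u_t+\sum_{j=1}^dA_j\partial_ju+Bu=0,\qquad u(\cdot,0)=u_0 ,
\end{equation}
where $x\in\R^d$, $u(x,t)\in\C^N$, the $A_j$ are Hermitian
matrices and $B+B^*\ge0$. Write $A(\xi)=\sum\xi_jA_j$. For
Hermitian $B$, the \emph{Shizuta--Kawashima condition} requires
that for $\xi\neq0$ no eigenvector of $A(\xi)$ lies in $\ker B$.
It implies the bound $O(t^{-d/2})$ for the energy. In several
dimensions this condition is restrictive. For instance, if the
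matrices are real and $B=bb^T$, it says that
$\det(b,A(\xi)b,\dots,A(\xi)^{N-1}b)$ has no zero on the unit
sphere. This is impossible when $d\ge2$ and the degree $N(N-1)/2$
is odd.

When the condition fails, the undamped frequencies form an
algebraic set that may be singular and unbounded. Eigenvalues of
the symbol may cross on it, and the spectral projections need not
be bounded.

\medskip
I show that there is nevertheless always a definite law. The
solution splits into a part whose energy is conserved and a part
$v$ that tends to zero. Unless $v$ decays faster than every power
for all Schwartz data, there are a rational number $\gamma>0$, an
integer $k\ge0$ and a nonzero matrix valued measure $\mu$ such
that
\[
\lim_{t\to\infty}\frac{\|v(\cdot,t)\|_2^2}{t^{-\gamma}(\log t)^k}
=\int\langle d\mu\,\hat u_0,\hat u_0\rangle
\]
for all such data. The energy density, divided by the total
energy, also has a limit in the similarity variable $x/t$.
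Conversely, every pair $(\gamma,k)$ arises from a system with real
symmetric coefficients. One always has $\gamma\ge1/(N(N-1))$, and
$0<\gamma\le1/(2\lfloor N^2/4\rfloor)$ is possible already in the
plane.

The general results need no expansion of eigenvalues. The energy
of a Fourier mode is monotone in time, and its Laplace transform
is a \emph{rational} function of the frequency and the Laplace
variable. Integration over the frequencies therefore gives a
regularly varying function, to which Karamata's Tauberian theorem
applies.

\medskip
The theory under the Shizuta--Kawashima condition goes back to
\cite{uks,sk}, and precise asymptotics are given in \cite{bhn}.
Non-symmetric $B$ is studied in \cite{udk}. The closest earlier
work is that of Beauchard and Zuazua \cite{bz}. They related the
problem to the Kalman rank condition and showed that all $L^2$
solutions tend to zero exactly when the undamped frequencies form
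a null set. They obtained upper bounds for the decay under further
hypotheses, which require this set to be a finite union of linear
subspaces, and left the general case open. Upper bounds under
hypotheses on the characteristic roots are proved in \cite{rs} for
scalar equations and in \cite{rw} for anisotropic
thermoelasticity. I know of no earlier sharp result for arbitrary
systems.

Laws consisting of a power and a logarithm are classical for
integrals attached to a scalar polynomial; see \cite{nilsson},
and \cite{atiyah,agv} for the method of resolution of
singularities that is used in section 3. The existence of the
limits rests on the integration theorem of \cite{clr,cm}. For the
limiting distribution of energy in conservative problems see
\cite{strichartz}.

\medskip
Section 2 attaches a time scale to each frequency, and section 3
derives the pair $(\gamma,k)$ from it. The two limit theorems are
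proved in section 4. Section 5 treats $L^p$ norms, and section 6
determines which laws occur. Appendix A contains the Tauberian
lemmas, and appendix B contains two families of examples.

\medskip
The Fourier transform in $x$ is unitary and is denoted by a hat.
Also $D=-i\nabla$ and $\jx=(1+|\xi|^2)^{1/2}$. For a matrix,
$\|\cdot\|$ is the operator norm and $|\cdot|$ is the
Hilbert--Schmidt norm. The norm of $L^p(\R^d)$ is $\|\cdot\|_p$.
The letters $c,C$ denote positive constants, and $f\asymp g$ means
$cg\le f\le Cg$.

\section{Time Scales}

Most of the argument applies to any system
\begin{equation}\label{gen}
u_t+L(D)u=0,\qquad H(\xi):=L(\xi)+L(\xi)^*\ge0\quad(\xi\in\R^d),
\end{equation}
where $L$ is an $N\times N$ matrix of polynomials. This includes
symmetric hyperbolic-parabolic systems, and \eqref{sys} is the
case $L=iA(\xi)+B$. It is assumed throughout that $H\not\equiv0$.
The solution is given by $\hat u(\xi,t)=S(\xi,t)\hat u_0(\xi)$,
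where $S=e^{-tL}$ and $\|S\|\le1$.

As in \cite{bz}, consider the kernel of the Kalman matrix,
\[
K(\xi)=\bigcap_{j=0}^{N-1}\ker H(\xi)L(\xi)^j .
\]
It is invariant under $L$ by the Cayley--Hamilton theorem. Since
$L^*=-L$ on $K$, it is also invariant under $L^*$, and $S$ is
unitary on it. Hence the orthogonal projection $\Pi(\xi)$ onto
$K(\xi)^\perp$ commutes with $L(\xi)$. An eigenvector $z$ of $L$
with purely imaginary eigenvalue satisfies
$\langle Hz,z\rangle=0$, so it lies in $K$. All eigenvalues of $L$
on $K^\perp$ therefore have positive real part. Set
\[
v=\Pi(D)u .
\]
For $u_0\in L^2$ the functions $v$ and $u-v$ are orthogonal,
$\|u-v\|_2$ is constant, and $\|v\|_2\to0$ by dominated
convergence.

Let $r\ge1$ be the largest rank of $\Pi(\xi)$, and let $\Omega$ be
the set where it is attained. The complement of $\Omega$ is a
proper algebraic set and has measure zero. If $r=N$, then $v=u$.
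The \emph{time scale} of a frequency $\xi\in\Omega$ is defined as
\[
\tau(\xi)=\int_0^\infty|S(\xi,t)\Pi(\xi)|^2\,dt .
\]

\begin{lemma}\label{scale}
The function $\tau$ is rational, and
$(2\|L\|)^{-1}\le\tau<\infty$ on $\Omega$. For $\xi\in\Omega$,
\begin{align}
\|S(\xi,t)\Pi(\xi)\|&\le2e^{-t/(6\tau(\xi))}
&&\text{for all }t\ge0,\label{up}\\
\|S(\xi,t)\Pi(\xi)\|&\ge1/2
&&\text{for }0\le t\le\tau(\xi)/(2N).\label{low}
\end{align}
\end{lemma}

\begin{proof}
Let $W=\sum_{j<N}(HL^j)^*HL^j$, so that $\ker W=K$. Write
$\det(z+W)=z^{N-r}\chi(z)$. The coefficients of $\chi$ are
polynomials in $\xi$. On $\Omega$ one has $\chi(0)>0$ and
$I-\Pi=\chi(-W)/\chi(0)$. Thus $\Pi$ is rational.

The spectrum of $M=L+I-\Pi$ lies in the open right half plane.
Therefore $P=\int_0^\infty\Pi S^*S\Pi\,dt$ is the unique solution
of the linear equation
\begin{equation}\label{lyap}
M^*P+PM=\Pi ,
\end{equation}
and $\tau=\tr P$ is rational. The lower bound for $\tau$ follows
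from $|S\Pi|\ge e^{-t\|L\|}$.

The rest is a version of Datko's argument \cite{datko}. The
function $f(t)=\|S\Pi\|\le1$ is non-increasing and
submultiplicative. Hence $tf(t)^2\le\tau$, so $f(4\tau)\le1/2$ and
$f(t)\le2\cdot2^{-t/(4\tau)}$. This gives \eqref{up}. If
$f(t)<1/2$, then
$\tau\le N\int_0^\infty f^2\le Nt\sum_{j\ge0}4^{-j}<2Nt$, which
gives \eqref{low}.
\end{proof}

For the system \eqref{acoustic}, solving \eqref{lyap} yields
\[
\tau(\xi)=\frac52+\frac{2(1+\xi_2^2)}{\xi_1^2}
+\frac{\xi_1^2}{2\xi_2^2}\, .
\]

Let $Z$ be the set of points of $\R^d$ near which $\tau$ is
unbounded. If $Z$ is empty, then $\sup_{|\xi|\le R}\tau$ is a
finite semialgebraic function of $R$ and so grows at most
polynomially. By \eqref{up}, $v$ then decays faster than every
power for Schwartz data. If $r=N$, then $Z=\R^d\setminus\Omega$,
by \eqref{up} and because $\|S(\xi,t)\|=1$ for $\xi\notin\Omega$.
In particular, $0\in Z$ for \eqref{sys} whenever $r=N$ and $B$ is
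singular.

\section{Identifying the Decay Law}

By Lemma \ref{scale}, the frequencies that still carry energy at
time $t$ are essentially those with $\tau(\xi)\ge t$. Their volume
is described by the next result.

\begin{proposition}\label{law}
Assume that $Z\ne\emptyset$. There are a rational number
$\gamma>0$ and an integer $0\le k\le d-1$ such that, with
\[
\rho(t)=t^{-\gamma}(\log t)^k ,
\]
for all sufficiently large fixed $R$ and $s$, as $t\to\infty$,
\begin{equation}\label{volume}
\vol\{|\xi|\le R:\tau(\xi)\ge t\}\asymp
\int_{\R^d}e^{-t/\tau(\xi)}\jx^{-s}\,d\xi\asymp\rho(t).
\end{equation}
\end{proposition}

The pair $(\gamma,k)$ will be called the \emph{decay law} of the
system. By \eqref{volume}, $\gamma$ is the supremum of all $z>0$
for which $\tau^z$ is locally integrable. In other words, it is
the real log canonical threshold of $1/\tau$. For \eqref{acoustic}
the decay law is $(1/2,0)$.

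\begin{proof}
First recall the monomial case. Let $a_i\ge0$, not all zero, and
$b_i>-1$. Suppose that $\gamma'=\min_{a_i>0}(b_i+1)/a_i$ is
attained for exactly $l$ indices. Then
\begin{equation}\label{mono}
\int_{(0,1)^d\cap\{y^a\le1/t\}}y^b\,dy\asymp
\int_{(0,1)^d}e^{-ty^a}y^b\,dy\asymp t^{-\gamma'}(\log t)^{l-1}.
\end{equation}
Indeed, after the substitution $y_i=e^{-z_i}$, the first integral
is proportional to the probability that a sum of independent
exponential variables with rates $(b_i+1)/a_i$ exceeds $\log t$.
The second is obtained from the first by integration over the
levels of $y^a$.

\medskip
Identify $\R^d\cup\{\infty\}$ with the sphere by stereographic
projection. The function $w=\jx^{-2}$ is analytic on the sphere,
and $d\xi$ is a constant multiple of $w^{-d}$ times surface
measure. Write $\tau=P_1/P_2$ with real polynomials. For large $j$
the functions $w^jP_1$ and $w^jP_2$ are also analytic on the
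sphere.

Hironaka's theorem (see \cite{atiyah,bm}) and compactness provide
finitely many analytic maps from $[-1,1]^d$ to the sphere with the
following properties. Their images cover the sphere, and each is
injective off the coordinate hyperplanes. For each of them, the
Jacobian and the pullbacks of $w$, $w^jP_1$, $w^jP_2$ are
monomials times nowhere vanishing analytic functions. In each such
chart,
\[
1/\tau\asymp|y^a|,\qquad d\xi\asymp|y^b|\,dy,\qquad
\jx^{-2}\asymp|y^e|
\]
with integer vectors $a,b,e$ and $e_i\ge0$.

Call the index $i$ \emph{finite} if $e_i=0$. A subset of the chart
corresponds to a bounded set of frequencies exactly when all
coordinates with non-finite index stay away from zero on it. For
finite $i$ one has $b_i\ge0$. One also has $a_i\ge0$, since
$1/\tau$ is locally bounded. As $Z\ne\emptyset$, some chart has a
finite index with $a_i>0$. Define
\[
\gamma=\min\frac{b_i+1}{a_i},
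\]
the minimum being taken over all charts and all finite indices
with $a_i>0$. Let $k+1$ be the largest number of such indices that
attain the minimum in a single chart.

\medskip
For the lower bound, take a chart with $k+1$ minimizing indices
and restrict the non-finite coordinates to $1/2<|y_i|<1$. Then
$\xi$ stays bounded, and \eqref{mono} shows that the volume in
\eqref{volume} is at least $c\rho(t)$ for large $R$. This volume
is at most a constant times the integral in \eqref{volume}.

For the upper bound, note that the weight $\jx^{-s}$ changes $b_i$
to $b_i'=b_i+se_i/2$. For large $s$, every non-finite index
satisfies $b_i'+1>\gamma\max(a_i,0)$. Replacing negative $a_i$ by
zero only increases the integral. By \eqref{mono}, each chart then
contributes $O(\rho(t))$. A chart without any positive $a_i$
contributes an exponentially small amount.
\end{proof}

From now on fix an even integer $s>d$ for which \eqref{volume}
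holds. Let $X$ be the space of all $u_0$ for which $\jx^s\hat u_0$
is continuous and vanishes at infinity, with
$\|u_0\|_X=\sup\jx^s|\hat u_0|$. It contains $W^{s,1}(\R^d)$ and
hence all Schwartz functions. Part b) of the following corollary
is a decomposition of the kind sought in \cite{bz}, now for
arbitrary systems.

\begin{corollary}\label{bounds}
Assume that $Z\ne\emptyset$, and let $t\ge2$ and
$2\le p\le\infty$.

\noindent
a) If $u_0\in X$, then
$\|v(\cdot,t)\|_p\le C\rho(t)^{1-1/p}\|u_0\|_X$.

\noindent
b) If $u_0\in L^1\cap L^2$, then $u=v_0+v_1+v_2$, where
$\|v_0(\cdot,t)\|_2$ is constant,
\[
\|v_1(\cdot,t)\|_p\le C\rho(t)^{1-1/p}\|u_0\|_1,\qquad
\|v_2(\cdot,t)\|_2\to0 .
\]
c) If $u_0\in L^1\cap H^\sigma$ with $\sigma>0$, then
$\|v(\cdot,t)\|_2^2=O(\rho(t)^{2\sigma/(2\sigma+s)})$.
\end{corollary}

\begin{proof}
By \eqref{up} and \eqref{volume},
$\int\|S\Pi\|\jx^{-s}d\xi\le C\rho(t)$. This gives a) for $p=2$
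and $p=\infty$, and then for all $p$ by interpolation. For b), let
$v_0=u-v$ and split $v$ at $|\xi|=1$. For c), splitting at
$|\xi|=R\ge1$ gives $\|v\|_2^2\le C(R^s\rho+R^{-2\sigma})$, and
one takes $R^{s+2\sigma}=1/\rho$.
\end{proof}

\section{Asymptotic Limits in $L^2$}

The function $\rho$ is not only the correct order of magnitude of
the energy. The quotient of the two has a limit.

\begin{theorem}\label{main}
Consider a system \eqref{gen} with $Z\ne\emptyset$. There is a
nonzero measure $\mu$, with values in the positive semidefinite
matrices and supported in $Z$, such that for all $u_0\in X$
\begin{equation}\label{limit}
\lim_{t\to\infty}\frac{\|v(\cdot,t)\|_2^2}{t^{-\gamma}(\log t)^k}
=Q(u_0):=\int\langle d\mu\,\hat u_0,\hat u_0\rangle<\infty .
\end{equation}
\end{theorem}

The data with $Q(u_0)=0$ form a proper closed subspace of $X$. For
example, $Q(e^{-|x|^2}z)>0$ for all $z$ outside a proper subspace
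of $\C^N$. Whenever $Q(u_0)>0$, the energy of $v$ is regularly
varying. No assumption is made on the multiplicities of the
eigenvalues or on the geometry of $Z$.

\begin{proof}
Let $\cR$ be the set of data with $\hat u_0=P(\xi)\jx^{-s-2j}$,
where $j\ge1$ and $P$ is a vector of polynomials of degree less
than $2j$. The scalar functions $P\jx^{-2j}$ of this kind form a
self-adjoint subalgebra of $C_0(\R^d)$ that separates points and
has no common zero. By the Stone--Weierstrass theorem, $\cR$ is
dense in $X$.

Let $u_0\in\cR$. The vector
$Y=\hat v\otimes\overline{\hat v}$ satisfies
\begin{equation}\label{tensor}
Y_t+M_2(\xi)Y=0,\qquad M_2=L\otimes I+I\otimes\overline L ,
\end{equation}
and its initial value is rational in $\xi$. The spectrum of $M_2$
lies in the closed right half plane. Moreover, $|\hat v|^2$ is a
fixed linear function of $Y$ and is bounded by $|\hat u_0|^2$.
Hence $m(t)=\|v(\cdot,t)\|_2^2$ is of rational type in the sense
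of appendix A. It is non-increasing, and it is $O(\rho)$ by
Corollary \ref{bounds}. By Lemma \ref{taub}, $m/\rho$ converges.
Since $\rho^{-1/2}\|v\|_2\le C\|u_0\|_X$ uniformly in $t\ge2$, the
limit in \eqref{limit} exists for all $u_0\in X$.

\medskip
Now set $d\mu_t=\rho(t)^{-1}\Pi S^*S\Pi\,d\xi$. Then
$\int\jx^{-2s}\,d\tr\mu_t\le C$. Polarization, applied to data
with continuous compactly supported Fourier transforms, shows that
$\mu_t$ converges vaguely to a positive semidefinite measure
$\mu$. Since $\jx^{2s}|\hat u_0|^2$ vanishes at infinity, the
uniform bound gives \eqref{limit}. By \eqref{up}, $\mu$ vanishes
outside $Z$. Finally, \eqref{low} and \eqref{volume} imply that
for large $R$ and $t$
\[
\tr\mu_t(\{|\xi|\le R\})\ge
\frac{\vol\{|\xi|\le R:\tau\ge2Nt\}}{4\rho(t)}\ge c .
\]
Hence $\mu\ne0$.
\end{proof}

For hyperbolic systems the remaining energy is also distributed in
a self-similar way. Let $c_0=\max_{|\xi|=1}\|A(\xi)\|$.

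\begin{theorem}\label{profile}
Consider a system \eqref{sys} with $r=N$ and $Z\ne\emptyset$. For
every $u_0\in X$ there is a nonnegative measure $\nu$ on the ball
$\{|y|\le c_0\}$, of total mass $Q(u_0)$, such that
\begin{equation}\label{weak}
\lim_{t\to\infty}\frac1{\rho(t)}\int_{\R^d}
\varphi(x/t)\,|u(x,t)|^2\,dx=\int\varphi\,d\nu
\end{equation}
for all bounded continuous $\varphi$.
\end{theorem}

If $r<N$, the same proof gives \eqref{weak} with $\rho$ replaced
by $1$. The limit then describes the conservative part.

\begin{proof}
Let $u_0\in\cR$. Differentiating $\hat u_t+L\hat u=0$ in $\xi$
gives
\begin{equation}\label{deriv}
(\partial_t+L)\partial^b\hat u
=-i\sum_jb_jA_j\partial^{b-e_j}\hat u ,
\end{equation}
so that $|\partial^b\hat u|\le C_b(1+t)^{|b|}\jx^{-s-1}$ by
induction. Thus $x^bu(\cdot,t)\in H^1$ for every multi-index $b$.
This justifies integrating the local energy inequality
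\begin{equation}\label{local}
\partial_t|u|^2+\sum_j\partial_j\langle A_ju,u\rangle
=-\langle Hu,u\rangle\le0
\end{equation}
against polynomials. It also follows from \eqref{local} that
\[
\int_{|x|>R+c_0t}|u(x,t)|^2dx\le\int_{|x|>R}|u_0|^2dx ,
\]
and the right side decays faster than every power of $R$. Summing
over dyadic shells, one finds for every $\epsilon>0$ and every
polynomial $w$ that
\begin{equation}\label{tail}
\int_{|x|>(c_0+\epsilon)t}|w(x/t)|\,|u|^2dx=o(\rho),\qquad
\int|w(x/t)|\,|u|^2dx=O(\rho).
\end{equation}
The second estimate also uses Corollary \ref{bounds}.

\medskip
Let $w\ge0$ be a polynomial of degree $n$ and set
\[
m(t)=t^n\int w(x/t)|u|^2dx
=\sum_{|b|\le n}w_b\,t^{n-|b|}
\int\langle(i\partial)^b\hat u,\hat u\rangle\,d\xi .
\]
By \eqref{deriv}, the vectors
$t^j\partial^b\hat u\otimes\overline{\hat u}$ with $0\le j\le n$
and $|b|\le n$ solve an autonomous linear system in $t$ with
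rational initial values. Its matrix is polynomial in $\xi$ and
block triangular, with diagonal blocks $M_2$ as in \eqref{tensor}.
Hence $m$ is of rational type.

By \eqref{tail}, $m\le Ct^n\rho$. Since $w\ge0$, \eqref{local} and
\eqref{tail} give the one-sided bound $m'\le Ct^{n-1}\rho$. Lemma
\ref{taub}, with $t^n\rho$ in place of $\rho$, shows that the
limit in \eqref{weak} exists for $\varphi=w$. It then exists for
every real polynomial, since $4w=(w+1)^2-(w-1)^2$.

\medskip
A bounded continuous $\varphi$ can be approximated uniformly on
$\{|y|\le c_0+1\}$ by polynomials. By \eqref{tail}, the limit
exists for $\varphi$ too, and it is zero if $\varphi$ vanishes
near $\{|y|\le c_0\}$. Both statements extend to all $u_0\in X$,
because the expression in \eqref{weak} is a quadratic form bounded
by $C\|\varphi\|_\infty\|u_0\|_X^2$. The limit is a positive
linear functional of $\varphi$, so it is given by a measure on the
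ball. Its mass is found by taking $\varphi=1$.
\end{proof}

\section{Decay in $L^p$}

For $p>2$ the bounds of Corollary \ref{bounds} ignore dispersion
and need not be sharp. For even $p$ the method still shows that
the true rate has the same form. Let $\sigma>d$ be an even
integer, and let $G(\cdot,t)$ be the matrix function with Fourier
transform $S(\xi,t)\jx^{-\sigma}$. By Young's inequality and
approximation of the Dirac measure, $\|G(\cdot,t)\|_p$ is
comparable to the norm of
$e^{-tL(D)}(1-\Delta)^{-\sigma/2}$ as an operator from $L^1$ to
$L^p$.

\begin{theorem}\label{lp}
Consider a system \eqref{gen}, and let $p\ge2$ be an even integer.
Either $\int_0^\infty t^n\|G(\cdot,t)\|_p^p\,dt<\infty$ for all
$n\ge0$, or there are $c>0$, a rational number $\gamma_p$ and an
integer $k_p\ge0$ such that
\[
\frac1T\int_T^{2T}\|G(\cdot,t)\|_p^p\,dt\sim
c\,T^{-\gamma_p}(\log T)^{k_p}\qquad(T\to\infty).
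\]
\end{theorem}

This is less precise than the result in $L^2$. It concerns time
averages, the exponents may depend on $\sigma$, and the case
$p=\infty$ is not covered.

\begin{proof}
Write $p=2l$. By Plancherel's theorem, $\int|G|^pdx$ is a constant
multiple of
\[
\int\prod_{j=1}^l
\frac{\tr\big(S(\xi^j,t)S(\eta^j,t)^*\big)}
{\langle\xi^j\rangle^\sigma\langle\eta^j\rangle^\sigma},
\]
where the integral extends over the linear subspace
$\sum\xi^j=\sum\eta^j$ of $\R^{pd}$. Since $\sigma>d$, the
integrand has an integrable majorant that is independent of $t$.
The product of the traces is a fixed linear function of $e^{-tM}$,
where $M$ is the Kronecker sum of the matrices $L(\xi^j)$ and
$\overline{L(\eta^j)}$. Hence $\|G\|_p^p$ is of rational type, and
Lemma \ref{mean} applies.
\end{proof}

\section{The Possible Decay Laws}

This section concerns hyperbolic systems \eqref{sys}. Two local
estimates for the time scale are needed. The first is a standard
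observability estimate, of the kind used in \cite{bz}. For
$\xi\in\Omega$ let
\[
\kappa(\xi)=\min\Big\{\sum_{j<N}|HL(\xi)^jz|^2:
z\perp K(\xi),\ |z|=1\Big\}.
\]

\begin{lemma}\label{twosided}
a) On bounded subsets of $\Omega$ one has $1/\tau\ge c\kappa$.

\noindent
b) Let $B$ be Hermitian and $r=N$. Let $z(\xi)$ be an eigenvector
of $A(\xi)$ that depends continuously on $\xi$ near $\xi^0$, and
assume that $z(\xi^0)$ spans $\ker A(\xi^0)\cap\ker B$. Then
$1/\tau(\xi)\le C|Bz(\xi)|^2$ for $\xi\in\Omega$ near $\xi^0$.
\end{lemma}

\begin{proof}
a) Let $z\perp K$ be a unit vector. The components of
$f(t)=HS(\xi,t)z$ solve a monic linear differential equation of
order $N$ whose coefficients stay in a bounded set. By compactness
of the set of coefficients and normalized initial values,
\[
\kappa\le\sum_{j<N}|f^{(j)}(0)|^2\le C\int_0^1|f|^2dt
\le C\int_0^1\langle HSz,Sz\rangle\,dt=C(1-|S(\xi,1)z|^2).
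\]
Thus $\|S(\xi,1)\Pi\|^2\le1-c\kappa$, and so
$\tau\le N/(c\kappa)$.

b) The kernel of $L(\xi^0)$ is $\ker A(\xi^0)\cap\ker B$. The
eigenvalue $0$ is semisimple because $S$ is bounded, so it is
simple. Let $\lambda(\xi)$ be the nearby eigenvalue of $L(\xi)$
and $E(\xi)$ its spectral projection. Write $Az=\omega z$, so that
$(L-i\omega)z=Bz$. Both $\omega$ and $Bz$ tend to zero as
$\xi\to\xi^0$. Since $L-i\omega$ is uniformly invertible on the
range of $I-E$, the eigenvector $z'=Ez$ satisfies
$|z'-z|\le C|Bz|$. Therefore
\[
\Re\lambda\,|z'|^2=\langle Bz',z'\rangle\le C|Bz'|^2\le C|Bz|^2 .
\]
It remains to note that $\tau\ge1/(2\Re\lambda)$.
\end{proof}

The next result shows that Theorem \ref{main} lists exactly the
laws that occur.

\begin{theorem}\label{all}
For every rational $\gamma>0$ and every integer $k\ge0$ there is a
system \eqref{sys}, with suitable $d$ and $N$, real symmetric
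$A_j$ and $B$, and $r=N$, whose decay law is $(\gamma,k)$.
\end{theorem}

\begin{proof}
Suppose that $L_1,L_2$ are symbols of such systems, with laws
$(\gamma_1,k_1)$ and $(\gamma_2,k_2)$. In independent variables
$\xi',\xi''$ form
\[
L(\xi',\xi'')=L_1(\xi')\otimes I+I\otimes L_2(\xi'').
\]
This is again a system with real symmetric coefficients, and
$|S|=|S_1||S_2|$. In particular $S\to0$ almost everywhere, so
$r=N$. By Theorem \ref{main}, the law of a system with $r=N$ is
that of $\int|S|^2e^{-|\xi|^2}d\xi$. Hence $L$ has the law
$(\gamma_1+\gamma_2,k_1+k_2)$.

Choose $n\ge2$ such that $j=2n\gamma$ is an integer. The first
example of appendix B provides the laws $(1/(2n),k)$ and
$(1/(2n),0)$. Combine one system of the first kind with $j-1$
systems of the second.
\end{proof}

For a fixed number of equations, the decay cannot be arbitrarily
slow.

\begin{theorem}\label{slow}
Every system \eqref{sys} with $Z\ne\emptyset$ satisfies
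\[
\gamma\ge\frac1{N(N-1)} .
\]
For every $N\ge3$ there is a system with $d=2$, real symmetric
coefficients and $r=N$ for which
$\gamma\le1/(2\lfloor N^2/4\rfloor)$.
\end{theorem}

\begin{proof}
Fix a point of $\Omega$. The span of the rows of
$H,HL,\dots,HL^j$ grows strictly with $j$ until its dimension is
$r$. One can therefore choose $r$ independent rows such that the
$i$-th belongs to some $HL^j$ with $j\le i-1$. Since $H$ is
constant, this gives an $r\times r$ minor $P(\xi)\not\equiv0$ of
the Kalman matrix whose degree $n$ is at most $r(r-1)/2$.

The number $\sqrt\kappa$ is the $r$-th singular value of the
Kalman matrix. Hence $|P|^2\le C\kappa\le C/\tau$ on bounded sets,
and $n\ge1$ because $Z\ne\emptyset$. After a rotation, $P$
contains the monomial $\xi_1^n$. Factoring $P$ as a polynomial in
$\xi_1$ shows that
$\vol\{|\xi|\le R:|P|\le\delta\}\le C\delta^{1/n}$. By
\eqref{volume}, $\rho(t)\le Ct^{-1/(2n)}$, which proves the first
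statement.

The second follows from the second example of appendix B with
$n=\lceil N/2\rceil$ and $m=\lfloor N/2\rfloor$.
\end{proof}

The two bounds differ by a factor less than two. I do not know the
exact minimum of $\gamma$ for general $N$.

\appendix
\section{Scalar Laplace Integrals}

A function $m:[0,\infty)\to[0,\infty)$ will be said to be of
\emph{rational type} if
\[
m(t)=\int_{\R^l}\Lambda\big(e^{-tM(\zeta)}f(\zeta)\big)\,d\zeta
\]
with the following ingredients. The matrix $M$ is polynomial in
$\zeta$ and has its spectrum in the closed right half plane. The
vector or matrix $f$ is rational, and $\Lambda$ is a fixed linear
functional. The integrand is bounded in absolute value by
$(1+t)^C$ times an integrable function of $\zeta$.

Two published theorems are used. The first is due to Comte, Lion
and Rolin \cite{clr}; see also \cite{cm}. Let $g(\lambda,\zeta)$
be globally subanalytic, for example semialgebraic, and integrable
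in $\zeta$ for each $\lambda>0$. Then
$F(\lambda)=\int g\,d\zeta$ is a finite sum of products of
globally subanalytic functions and logarithms of positive such
functions. Near $\lambda=0$, a globally subanalytic function of
one variable is a convergent Puiseux series. So $F$ is a
polynomial in $\log\lambda$ with such series as coefficients.
Unless $F$ vanishes for all small $\lambda$, it follows that
\begin{equation}\label{powerlog}
F(\lambda)\sim c\,\lambda^{-a}|\log\lambda|^{j}
\qquad(\lambda\downarrow0)
\end{equation}
with $c\ne0$, $a$ rational and $j\ge0$ an integer.

The second is Karamata's Tauberian theorem
\cite[Theorem 1.7.1]{bgt}. Let $U$ be non-decreasing with
$U(0)=0$, and suppose that $F(\lambda)=\int e^{-\lambda t}dU(t)$
satisfies \eqref{powerlog} with $a\ge0$. Then
$U(T)\sim cT^a(\log T)^j/\Gamma(1+a)$ as $T\to\infty$.

\begin{lemma}\label{mean}
Let $m$ be of rational type. Either
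$\int_0^\infty t^nm\,dt<\infty$ for all $n\ge0$, or there are
$c>0$, a rational $\gamma'$ and an integer $j\ge0$ such that for
all $\theta>1$
\[
\frac1T\int_T^{\theta T}m\,dt\sim
c\,T^{-\gamma'}(\log T)^j\int_1^\theta t^{-\gamma'}dt .
\]
\end{lemma}

\begin{proof}
Suppose that $\int t^{n-1}m\,dt=\infty$ for some integer $n\ge1$.
Set $U(T)=\int_0^Tt^nm\,dt$. By Fubini's theorem,
\[
F(\lambda)=\int_0^\infty e^{-\lambda t}dU(t)
=n!\int\Re\Lambda\big((\lambda+M(\zeta))^{-n-1}f(\zeta)\big)\,d\zeta .
\]
The integrand is semialgebraic if it is set equal to zero at the
poles of $f$. Thus \eqref{powerlog} holds. Here $c>0$ and $a\ge0$,
since $F$ is positive and decreasing. Karamata's theorem gives
$U(T)\sim c'T^a(\log T)^j$, and the divergence of
$\int_1^\infty t^{-1}dU$ forces $a\ge1$.

The measures with distribution functions $t\mapsto U(Tt)/U(T)$
therefore converge vaguely to $at^{a-1}dt$. Integrating $t^{-n}$
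over $[1,\theta]$ against them gives the claim with
$\gamma'=n+1-a$.
\end{proof}

\begin{lemma}\label{taub}
Let $m$ be of rational type, and let
$\rho(t)=t^{-\gamma}(\log t)^k$ with any real $\gamma$ and any
integer $k\ge0$. Assume that for large $t$
\[
m(t)\le C\rho(t),\qquad
m(t')-m(t)\le C\Big(\frac{t'}t-1\Big)\rho(t)\quad(t\le t'\le2t).
\]
Then $m(t)/\rho(t)$ has a finite limit as $t\to\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{mean} and the bound $m\le C\rho$, there is a number
$\ell\ge0$ such that for all $\theta>1$
\[
\frac1{T\rho(T)}\int_T^{\theta T}m\,dt\to
\ell\int_1^\theta t^{-\gamma}dt .
\]
Here $\ell=0$ unless the second alternative holds with
$(\gamma',j)=(\gamma,k)$. For $\theta\le2$ and
$T\le t\le\theta T$, the second assumption gives
\[
m(\theta T)-C(\theta-1)\rho(T)\le m(t)\le
m(T)+C(\theta-1)\rho(T).
\]
Average over $t$, let $T\to\infty$, and then let
$\theta\downarrow1$. The result is
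$\limsup m/\rho\le\ell\le\liminf m/\rho$.
\end{proof}

\section{Two Examples}

In both examples the matrices are real and symmetric, and $B$ has
rank one.

\smallskip
The first has the decay law $(1/(2n),k)$, for given $n\ge2$ and
$k\ge0$. Let $J=n(k+1)$ and $N=2J+1$, and denote the frequency
variables by $\xi_1,\dots,\xi_J,\eta_0,\dots,\eta_k$. Let
$B=e_1e_1^T$. Let $A$ be tridiagonal, with zero diagonal and
entries $A_{j,j+1}=A_{j+1,j}=h_j$. Here $h_{2j-1}=\xi_j$, and the
list $h_2,h_4,\dots,h_{2J}$ contains each $\eta_i$ exactly $n$
times. Set
\[
P=h_1\cdots h_{2J}=\xi_1\cdots\xi_J(\eta_0\cdots\eta_k)^n .
\]
The row vectors $f_j=h_1\cdots h_{j-1}e_j^T$ satisfy
\[
if_2=f_1L-f_1,\qquad
if_{j+1}=f_jL-ih_{j-1}^2f_{j-1}\quad(2\le j<N).
\]
So each $f_j$ is a combination of the rows $e_1^TL^l$, $l<N$, with
polynomial coefficients. Hence $|P||z|\le C\sum_{l<N}|HL^lz|$ for
all $z\in\C^N$ on bounded sets of frequencies. It follows that
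$r=N$, and Lemma \ref{twosided}a) gives $1/\tau\ge cP^2$ on
bounded sets. Since $n\ge2$, \eqref{mono} shows that the volume in
\eqref{volume} is $O(t^{-1/(2n)}(\log t)^k)$.

At the point $\xi_1=\dots=\xi_J=1$, $\eta=0$, the kernel of $A$ is
spanned by $e_N$. Near this point $A$ has the null vector $z$
given by
\[
z_N=1,\qquad z_{2j}=0,\qquad
z_{2j-1}=-\frac{h_{2j}}{h_{2j-1}}\,z_{2j+1},
\]
and $|Bz|\asymp|\eta_0\cdots\eta_k|^n$. Lemma \ref{twosided}b)
gives $1/\tau\le C(\eta_0\cdots\eta_k)^{2n}$ there. The matching
lower bound for the volume now follows from \eqref{mono}.

\smallskip
The second example has $d=2$, $N=n+m$ and $\gamma\le1/(2nm)$, for
given $n\ge2$ and $m\ge1$. Write vectors as
$z=(x,y)\in\C^n\times\C^m$. Define nonzero real numbers $b_j$ by
\begin{equation}\label{fractions}
\sum_{j=1}^m\frac{b_j}{\omega-j}
=\frac{\omega^{m-1}}{(\omega-1)\cdots(\omega-m)},
\end{equation}
and let $Bz=(0,(b\cdot y)b)$. The symmetric matrices $A_1,A_2$ are
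defined by requiring that $(A_1+\epsilon A_2)z=\omega z$ reads
\begin{align}
\omega x_1&=\epsilon x_n,\label{e1}\\
\omega x_i&=\epsilon x_{n+1-i}-x_{n+2-i}
+\delta_{in}\,\epsilon\sum_jy_j&&(2\le i\le n),\label{e2}\\
\omega y_j&=jy_j+\epsilon x_n&&(1\le j\le m).\label{e3}
\end{align}

To see that $r=N$, let $\epsilon\ne0$ and suppose that $z$ solves
these equations with $b\cdot y=0$. It suffices to show that $z=0$.
If $x_n\ne0$, then \eqref{e1} and \eqref{e3} show that
$\omega\notin\{0,1,\dots,m\}$, and \eqref{fractions} gives
$b\cdot y\ne0$. Hence $x_n=0$. By \eqref{e3}, at most one $y_j$ is
nonzero, so $y=0$. If $\omega=0$, then \eqref{e2} gives
$x_l=\epsilon^{l-1}x_1$, and thus $x=0$. If $\omega\ne0$, then
$x_1=0$. The equations \eqref{e2} for $i=n,2,n-1,3,\dots$ then
show in turn that $x_2,x_{n-1},x_3,\dots$ vanish.

For $\epsilon=0$ the eigenvalue $0$ is simple, with eigenvector
$(e_1,0)$. Continue this eigenpair to small $\epsilon$, with the
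normalization $x_1=1$. Then $\omega=\epsilon x_n$ and
$y_j=\omega/(\omega-j)$, so \eqref{e2} gives
\[
x_l=\epsilon x_{l-1}+O(|\epsilon x_n|)\qquad(2\le l\le n).
\]
Consequently $x_n=O(|\epsilon|^{n-1})$ and
$\omega=O(|\epsilon|^n)$. By \eqref{fractions},
\[
b\cdot y=\frac{\omega^m}{(\omega-1)\cdots(\omega-m)}
=O(|\epsilon|^{nm}).
\]
Apply Lemma \ref{twosided}b) at $\xi^0=(1,0)$, with
$\epsilon=\xi_2/\xi_1$. It gives $1/\tau\le C\xi_2^{2nm}$ near
$\xi^0$. The volume in \eqref{volume} is therefore at least
$ct^{-1/(2nm)}$, and $\gamma\le1/(2nm)$.

\begin{thebibliography}{99}

\bibitem{agv} V. I. Arnold, S. M. Gusein-Zade, A. N. Varchenko,
{\it Singularities of Differentiable Maps, vol. II}.
Birkh\"auser, Boston, 1988.

\bibitem{atiyah} M. F. Atiyah, Resolution of singularities and
division of distributions. Comm. Pure Appl. Math. {\bf 23} (1970),
145--150.

\bibitem{bz} K. Beauchard, E. Zuazua, Large time asymptotics for
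partially dissipative hyperbolic systems. Arch. Ration. Mech.
Anal. {\bf 199} (2011), 177--227.

\bibitem{bhn} S. Bianchini, B. Hanouzet, R. Natalini, Asymptotic
behavior of smooth solutions for partially dissipative hyperbolic
systems with a convex entropy. Comm. Pure Appl. Math. {\bf 60}
(2007), 1559--1622.

\bibitem{bm} E. Bierstone, P. D. Milman, Canonical
desingularization in characteristic zero by blowing up the maximum
strata of a local invariant. Invent. Math. {\bf 128} (1997),
207--302.

\bibitem{bgt} N. H. Bingham, C. M. Goldie, J. L. Teugels,
{\it Regular Variation}. Cambridge Univ. Press, Cambridge, 1987.

\bibitem{cm} R. Cluckers, D. J. Miller, Stability under
integration of sums of products of real globally subanalytic
functions and their logarithms. Duke Math. J. {\bf 156} (2011),
311--348.

\bibitem{clr} G. Comte, J.-M. Lion, J.-P. Rolin, Nature
log-analytique du volume des sous-analytiques. Illinois J. Math.
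{\bf 44} (2000), 884--888.

\bibitem{datko} R. Datko, Extending a theorem of A. M. Liapunov to
Hilbert space. J. Math. Anal. Appl. {\bf 32} (1970), 610--616.

\bibitem{nilsson} N. Nilsson, Asymptotic estimates for spectral
functions connected with hypoelliptic differential operators. Ark.
Mat. {\bf 5} (1965), 527--540.

\bibitem{rw} M. Reissig, J. Wirth, Anisotropic thermo-elasticity
in 2D. Part I: A unified treatment. Asymptot. Anal. {\bf 57}
(2008), 1--27.

\bibitem{rs} M. Ruzhansky, J. Smith, {\it Dispersive and
Strichartz Estimates for Hyperbolic Equations with Constant
Coefficients}. MSJ Memoirs 22, Math. Soc. Japan, Tokyo, 2010.

\bibitem{sk} Y. Shizuta, S. Kawashima, Systems of equations of
hyperbolic-parabolic type with applications to the discrete
Boltzmann equation. Hokkaido Math. J. {\bf 14} (1985), 249--275.

\bibitem{strichartz} R. S. Strichartz, Asymptotic behavior of
waves. J. Funct. Anal. {\bf 40} (1981), 341--357.

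\bibitem{udk} Y. Ueda, R. Duan, S. Kawashima, Decay structure for
symmetric hyperbolic systems with non-symmetric relaxation and its
application. Arch. Ration. Mech. Anal. {\bf 205} (2012), 239--266.

\bibitem{uks} T. Umeda, S. Kawashima, Y. Shizuta, On the decay of
solutions to the linearized equations of electro-magneto-fluid
dynamics. Japan J. Appl. Math. {\bf 1} (1984), 435--457.

\end{thebibliography}
\end{document}
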